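\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\sss}{\mathfrak{s}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ST}{\mathcal{T}}
\newcommand{\SP}{\mathcal{P}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\sib}{sib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[Trees with finitely many siblings]{A free group example
disproving the conjectures of Bonato-Tardif, Thomass\'e, and Tyomkyn}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{trees, siblings, free groups, almost invariant sets}

\begin{abstract}
Abdi Kalow, Laflamme, Tateno and Woodrow proved that every positive
integer is the number of siblings of some locally finite tree. We give a
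short, self-contained proof of their theorem. The trees are defined in one
step from the Cayley graph of a free group, and have maximum degree three.
They also yield partial orders with any prescribed positive finite number of
siblings.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{sibling} of a relational structure $R$ is a structure $S$ such that
$R$ embeds in $S$ and $S$ embeds in $R$. We then write $R\approx S$, and we
denote by $\sib(R)$ the number of isomorphism types of siblings of $R$. Here
an embedding is an isomorphism onto an induced substructure; between trees,
this is the same as an injective map preserving adjacency. A sibling of a
tree may be disconnected, so for a tree one can count either all siblings or
only those which are trees.

Three conjectures restricted these numbers. Thomass\'e \cite{thomasse}
proposed that a countable relational structure in a countable language has
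$1$, $\aleph_0$ or $2^{\aleph_0}$ siblings. The \emph{Tree Alternative
Conjecture} of Bonato and Tardif \cite{bt} says that, among trees, a tree has
one sibling or infinitely many. Tyomkyn \cite{tyomkyn} conjectured that a
locally finite tree which has a non-surjective self-embedding and is not a
ray has infinitely many siblings among trees, or, in a weaker form, at least
two. The alternative is true for rayless trees \cite{bt}, rooted trees
\cite{tyomkyn} and scattered trees \cite{lps}, and Thomass\'e's conjecture is
true for countable chains \cite{lpw}. However, Abdi Kalow, Laflamme, Tateno
and Woodrow \cite{altw}, developing an example from Tateno's 2008 thesis,
refuted all three conjectures. The purpose of this paper is to give a simpler
proof of their result, which also brings the maximum degree down to three.

\begin{theorem}\label{thm:trees}
For every integer $\sss\geq1$ there is a tree $\ST$ of maximum degree $3$
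which has exactly $\sss$ siblings up to isomorphism, whether these are
counted among trees or among relational structures. The tree $\ST$ is not a
ray and has a non-surjective self-embedding. In particular, the conjectures
of Bonato-Tardif and Thomass\'e fail, as do both forms of Tyomkyn's
conjecture.
\end{theorem}

Their companion result on partial orders follows from the same trees.

\begin{theorem}\label{thm:posets}
For every integer $\sss\geq1$, some partial order $\SP$ satisfies
$\sib(\SP)=\sss$.
\end{theorem}

The proof in \cite{altw} is the only earlier one we know. We keep its overall
plan: a rigid frame carries optional leaves, and every self-embedding misses
only finitely many of them. In \cite{altw} the tree is built by a nested
induction, which enumerates the siblings of each approximation and
amalgamates them into later ones, while colour, height, sign and spin
functions control the embeddings. Here we choose the group of symmetries
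first, and neither the induction nor these functions are needed.

The other close precedent is Tyomkyn's tree \cite{star} of maximum degree $3$
which has infinitely many leaves and is unchanged, up to isomorphism, when
any one of them is deleted. He adjoins one isomorphism for each leaf and
closes under the free group that these generate, leaving the number of
siblings undetermined. Lemma \ref{lem:set} is an algebraic form of this idea
of one generator for each leaf. The remaining tools are standard. The set $A$
below is an almost invariant set, as in the theory of ends of groups
\cite{dd}; the homomorphism $\delta$ is, up to sign, its transfer character
\cite{cornulier}; and encoding the labelled edges of a Cayley graph in an
unlabelled graph goes back to Frucht \cite{frucht}. The only fact we use
without proof is that the Cayley graph of a free group with respect to a
basis is a tree.

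\section{Construction of the Trees}

Fix $\sss\geq 1$, and let $F$ be the free group with countably infinite basis
$a_1,a_2,\ldots$. We first find a set $A\subseteq F$ such that every finite
modification of $A$ is a translate of $A$. We then pass to a subgroup $K$
under whose translations the cofinite subsets of $A$ fall into exactly $\sss$
classes. Finally we encode subsets of $F$ as trees, in such a way that the
embeddings are just translations by elements of $K$. We write $\sd$ for
symmetric difference and $\one_B$ for the indicator function of a set $B$.

\subsection{The set $A$}

\begin{lemma}\label{lem:set}
There is an infinite set $A\subseteq F$ whose translates $gA$, $g\in F$, are
exactly the sets $B\subseteq F$ for which $A\sd B$ is finite.
\end{lemma}

\begin{proof}
Enumerate $F$ as $w_1,w_2,\ldots$. The left Cayley graph of $F$, which has
one edge $\{x,a_i^{-1}x\}$ for each $x\in F$ and $i\geq1$, is a tree. Mark
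the edges $\{w_i,a_i^{-1}w_i\}$ for $i\geq1$, and let
\[
A=\{x\in F:\text{the path from $1$ to $x$ has an even number of marked
edges}\}.
\]
An edge has exactly one end in $A$ if and only if it is marked. So exactly
one of $x$ and $a_i^{-1}x$ lies in $A$ if and only if $x=w_i$. This says that
$A\sd a_iA=\{w_i\}$, and translating by $g$ gives
\begin{equation}\label{eq:flip}
gA\sd ga_iA=\{gw_i\}\qquad(g\in F,\ i\geq1).
\end{equation}

By \eqref{eq:flip}, multiplying $g$ on the right by a generator or its
inverse changes $gA$ in one element. Hence $A\sd gA$ is always finite.
Conversely, given $g,x\in F$, choose $i$ with $gw_i=x$. Then
$gA\sd\{x\}=ga_iA$. Thus adding or deleting one element turns a translate
into a translate, and so every $B$ with $A\sd B$ finite is a translate. In
particular $A$ and $A\sd\{1\}$ have the same cardinality, so $A$ is infinite.
\end{proof}

\subsection{The subgroup $K$}

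For $B,C\subseteq F$ with $B\sd C$ finite, put
\[
d(B,C)=|B\setminus C|-|C\setminus B|
      =\sum_{x\in F}\bigl(\one_B(x)-\one_C(x)\bigr),
\]
and let $\delta(g)=d(A,gA)$. The map $\delta\colon F\to\mathbb Z$ is a
homomorphism, since
\[
\delta(hg)=d(A,hA)+d(hA,hgA)=\delta(h)+\delta(g).
\]
Therefore $K=\{h\in F:\sss\text{ divides }\delta(h)\}$ is a subgroup of $F$.

\begin{lemma}\label{lem:classes}
Let $X,Y\subseteq A$ be finite. Then $h(A\setminus X)=A\setminus Y$ for some
$h\in K$ if and only if $|X|\equiv|Y|\pmod{\sss}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:set} both sets are translates of $A$, so some $h\in F$
satisfies $h(A\setminus X)=A\setminus Y$. Write $A\setminus X=gA$. For every
such $h$ we have $A\setminus Y=hgA$, and hence
$\delta(h)=\delta(hg)-\delta(g)=|Y|-|X|$. So $h\in K$ if and only if $\sss$
divides $|Y|-|X|$.
\end{proof}

\subsection{The trees $\ST(B)$}

\begin{definition}\label{def:tree}
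For $B\subseteq F$, the graph $\ST(B)$ consists of the following parts.
\begin{itemize}
\item For each $g\in F$, a \emph{ray} $R_g$ with consecutive vertices
$(g,1),(g,2),\ldots$.
\item For each $g\in F$ and $i\geq1$, a \emph{link}: a path of length $2i+1$
from $(g,2i)$ to $(ga_i,2i-1)$, whose interior vertices are new.
\item For each $g\in F$, a \emph{tail}: a path starting at $(g,1)$, whose
other vertices are new, of length
\[
t_B(g)=1+\one_B(g)+2\cdot\one_K(g).
\]
\end{itemize}
\end{definition}

If we contract each ray together with its tail to a vertex, and replace each
link by an edge, we obtain the right Cayley graph of $F$, with edges
$\{g,ga_i\}$. As that graph and the contracted parts are trees, $\ST(B)$ is a
tree. Each vertex $(g,k)$ is an end of exactly one link, which has length $3$
if $k\leq2$ and length at least $5$ otherwise. Thus the vertices $(g,k)$ have
degree $3$, and all other vertices have degree at most $2$.

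We regard $\ST(B)$ as the subtree of $\ST(F)$ obtained by deleting, for each
$g\notin B$, the leaf at the end of the tail at $(g,1)$. For $h\in K$ we have
$\one_K(hg)=\one_K(g)$ for all $g$, which gives the following.

\begin{observation}\label{obs:translation}
For $h\in K$, the map $(g,k)\mapsto(hg,k)$ extends along the links and tails
to an automorphism $\tau_h$ of $\ST(F)$. It maps $\ST(B)$ onto $\ST(hB)$ for
every $B\subseteq F$.
\end{observation}

These translations account for all embeddings.

\begin{lemma}[Main Lemma]\label{lem:main}
Let $B,C\subseteq F$. Every embedding $\phi\colon\ST(B)\to\ST(C)$ is the
restriction of $\tau_h$ for some $h\in K$ with $hB\subseteq C$.
\end{lemma}

\begin{proof}
\emph{Rays.} The map $\phi$ sends vertices of degree $3$ to vertices of
degree $3$, and the rays $R_g$ are the components of the subgraph induced by
these vertices. So $\phi$ maps each $R_g$ into some $R_{f(g)}$. An embedding
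of one ray in another is a shift, so there are integers $m_g\geq0$ with
\[
\phi(g,k)=(f(g),k+m_g)\qquad(g\in F,\ k\geq1).
\]

\emph{Links.} The two neighbours of $\phi(g,2i)$ on its ray are the images of
$(g,2i-1)$ and $(g,2i+1)$. Hence the image of the link at $(g,2i)$ must set
out along the link at $\phi(g,2i)$. Take $i=1$. If $m_g>0$, a link of length
$3$ would run along a link of length at least $5$, and its far end, of degree
$3$, would be sent to a vertex of degree $2$. So $m_g=0$ for every $g$.

It follows, for every $i$, that $\phi$ maps the link at $(g,2i)$ onto the
link at $(f(g),2i)$, as these have the same length. Comparing their far ends
gives $f(ga_i)=f(g)a_i$. This holds for all $g$, so also
$f(ga_i^{-1})=f(g)a_i^{-1}$. Therefore $f(g)=hg$ for all $g$, where $h=f(1)$.

\emph{Tails.} The ray and the link at $(hg,1)$ are the images of the ray and
the link at $(g,1)$. So the tail at $(g,1)$ is mapped into the tail at
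$(hg,1)$, and
\[
t_B(g)\leq t_C(hg)\qquad(g\in F).
\]
Since $1\in K$, we get $t_C(h)\geq t_B(1)\geq3$, which forces $h\in K$. The
inequality now reduces to $\one_B(g)\leq\one_C(hg)$, that is,
$hB\subseteq C$. Finally, $\phi$ agrees with $\tau_h$ on every ray, link and
tail.
\end{proof}

\subsection{The siblings of $\ST=\ST(A)$}

Let $\ST=\ST(A)$. We first compare the trees $\ST(A\setminus X)$ for finite
$X$, and then show that they are precisely the siblings of $\ST$.

\begin{proposition}\label{prop:iso}
For finite $X,Y\subseteq A$, we have $\ST(A\setminus X)\cong\ST(A\setminus Y)$
if and only if $|X|\equiv|Y|\pmod{\sss}$.
\end{proposition}

\begin{proof}
By Observation \ref{obs:translation} and Lemma \ref{lem:main},
$\ST(B)\cong\ST(C)$ if and only if $hB=C$ for some $h\in K$. Now apply Lemma
\ref{lem:classes}.
\end{proof}

\begin{proposition}\label{prop:siblings}
A relational structure $\SSS$ is a sibling of $\ST$ if and only if
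$\SSS\cong\ST(A\setminus X)$ for some finite $X\subseteq A$.
\end{proposition}

\begin{proof}
Let $X\subseteq A$ be finite. As $A$ is infinite, there is a finite set $Y$
with $X\subseteq Y\subseteq A$ whose size is divisible by $\sss$. By
Proposition \ref{prop:iso},
\[
\ST\cong\ST(A\setminus Y)\subseteq\ST(A\setminus X)\subseteq\ST,
\]
so $\ST(A\setminus X)\approx\ST$.

Conversely, let $\SSS\approx\ST$. We may assume that $\SSS$ is an induced
substructure of $\ST$. It then contains the image of a self-embedding of
$\ST$, which by Lemma \ref{lem:main} is $\ST(hA)$ for some $h\in K$ with
$hA\subseteq A$. The only vertices of $\ST$ outside this image are the leaves
ending the tails at $(g,1)$ for $g\in A\setminus hA$. Hence
$\SSS=\ST(A\setminus X)$ for some $X\subseteq A\setminus hA$, and $X$ is
finite by Lemma \ref{lem:set}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trees}]
The set $A$ has subsets of every finite size. So by Propositions
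\ref{prop:iso} and \ref{prop:siblings}, the isomorphism types of siblings of
$\ST$, as a relational structure, correspond bijectively to the residues
modulo $\sss$. All these siblings are trees, so their number is $\sss$ in
both senses. The tree $\ST$ is countable and has maximum degree $3$, so it is
locally finite and is not a ray. For $X\subseteq A$ of size $\sss$, an
isomorphism $\ST\to\ST(A\setminus X)$ is a non-surjective self-embedding of
$\ST$.

Taking $\sss=2$ refutes the conjectures of Bonato-Tardif and Thomass\'e, and
taking $\sss=1$ refutes both forms of Tyomkyn's conjecture.
\end{proof}

\section{Partial Orders with Finitely Many Siblings}

As in \cite{altw}, we order the trees without changing their embeddings. The
links were given odd lengths so that the bipartition does this for us.

Each ray edge and each link of $\ST(F)$ is a path of odd length between two
vertices whose second coordinates have opposite parity. Hence one class $L$
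of the bipartition of $\ST(F)$ contains $(g,k)$ exactly when $k$ is even, and
every $\tau_h$ maps $L$ onto itself. Declare $x<y$ when $x$ and $y$ are
adjacent and $x\in L$. There are no $x,y,z$ with $x<y<z$, so this is a strict
partial order. Let $\SP(B)$ be its restriction to the vertices of $\ST(B)$.

\begin{lemma}\label{lem:order}
For $B,C\subseteq F$, the order embeddings $\SP(B)\to\SP(C)$ are exactly the
graph embeddings $\ST(B)\to\ST(C)$.
\end{lemma}

\begin{proof}
The comparability graphs of $\SP(B)$ and $\SP(C)$ are $\ST(B)$ and $\ST(C)$,
so an order embedding is a graph embedding. Conversely, by Lemma
\ref{lem:main} a graph embedding is a restriction of some $\tau_h$, and
$\tau_h$ is an order automorphism of $\SP(F)$ because it preserves $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:posets}]
Let $\SP=\SP(A)$. By Lemma \ref{lem:order}, Proposition \ref{prop:iso} and
Lemma \ref{lem:main} hold for the orders $\SP(B)$ in place of the trees
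$\ST(B)$. The proof of Proposition \ref{prop:siblings} then applies word for
word, and shows that the siblings of $\SP$ are, up to isomorphism, the orders
$\SP(A\setminus X)$ with $X\subseteq A$ finite. These are classified by $|X|$
modulo $\sss$, so $\sib(\SP)=\sss$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{altw}
D.~Abdi Kalow, C.~Laflamme, A.~Tateno and R.~Woodrow,
\emph{An example of Tateno disproving conjectures of Bonato-Tardif,
Thomass\'e, and Tyomkyn},
Abh. Math. Semin. Univ. Hambg. \textbf{93} (2023); arXiv:2205.14679.

\bibitem{bt}
A.~Bonato and C.~Tardif,
\emph{Mutually embeddable graphs and the tree alternative conjecture},
J. Combin. Theory Ser. B \textbf{96} (2006), 874--880.

\bibitem{cornulier}
Y.~Cornulier,
\emph{Group actions with commensurated subsets, wallings and cubings},
arXiv:1302.5982.

\bibitem{dd}
W.~Dicks and M.~J.~Dunwoody,
\emph{Groups acting on graphs},
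Cambridge University Press, 1989.

\bibitem{frucht}
R.~Frucht,
\emph{Herstellung von Graphen mit vorgegebener abstrakter Gruppe},
Compositio Math. \textbf{6} (1939), 239--250.

\bibitem{lps}
C.~Laflamme, M.~Pouzet and N.~Sauer,
\emph{Invariant subsets of scattered trees and the tree alternative property
of Bonato and Tardif},
Abh. Math. Semin. Univ. Hambg. \textbf{87} (2017); arXiv:1508.01123.

\bibitem{lpw}
C.~Laflamme, M.~Pouzet and R.~Woodrow,
\emph{Equimorphy: the case of chains},
Arch. Math. Logic \textbf{56} (2017), 811--829.

\bibitem{thomasse}
S.~Thomass\'e,
\emph{Conjectures on countable relations}, unpublished manuscript.

\bibitem{tyomkyn}
M.~Tyomkyn,
\emph{A proof of the rooted tree alternative conjecture},
Discrete Math. \textbf{309} (2009), 5963--5967; arXiv:0812.1121.

\bibitem{star}
M.~Tyomkyn,
\emph{A locally finite tree that behaves like an infinite star},
arXiv:0812.2179.

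\end{thebibliography}

\end{document}
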